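# The caustics of light scattered by a Kerr black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

A beam of light falling obliquely on a spinning black hole is focused onto an infinite sequence of caustics, where the differential scattering cross section diverges. Their shapes have been known from numerical work and from expansions in the spin. In this work the winding of a Kerr light ray is written as an average over a positive measure, which gives an exact expression for each branch of the cross section. It is then proved that, for spins $0<a\le 0.8M$ and every off-axis angle of approach, there is one smooth critical curve of each order, and its caustic has exactly four cusps. This includes the lowest orders. The same conclusion is obtained at every subextremal spin for beams close to the axis.

# 1. Introduction

> *"Invert, always invert."* (attributed to C. G. J. Jacobi)

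Light passing close to a black hole may circle it any number of times before leaving. If the hole does not rotate, whole rings of rays are returned in a single direction, producing the glories of classical scattering theory [1]. Rotation spoils this symmetry for an oblique beam, and each point of infinite brightness opens into a curve.

Although the geodesics have been soluble since Carter [2], with the capture region described by Bardeen [3] and the rays classified in [4], these curves have resisted exact treatment. Rauch and Blandford [5] traced them numerically and found four-cusped astroids. Bozza, De Luca and Scarpetta [6] derived this shape to second order in the spin in the strong deflection approximation, and Bozza [7] surveyed it numerically at all spins. Grudich [8] computed the differential cross section by Monte Carlo sampling and saw the glories spread into closed curves at every order that could be resolved. Recent studies treat extremal holes [9] and the images of equatorial sources [10]. None of this decides, at a given finite spin and order, whether a critical curve can split or a caustic can grow further cusps.

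The corresponding question on an ellipsoid is Jacobi's last geometric statement, proved by Itoh and Kiyohara [11]. This work proves the following counterpart. Units are such that $G=c=M=1$, the beam arrives from colatitude $\theta_0$, and prograde rays have impact parameter $b_x>0$.

**Theorem.** *There is an absolute constant $\theta_*>0$ with the following property. Let $0<a<1$ and $0<\theta_0\le\pi/2$, and suppose that $a\le4/5$ or $\theta_0\le\theta_*$. Then:*

1. *The critical set of the scattering map for light consists of disjoint, nested, analytic Jordan curves $C_2,C_3,\dots$, which converge to the edge of the capture region.*
2. *Each $C_n$ contains exactly four cusp points, and all its other points are folds.*
3. *Two of the cusp rays have $b_y=0$. They leave at colatitude $\theta_0$ for even $n$ and $\pi-\theta_0$ for odd $n$. The other two are prograde, with one on each side of $b_y=0$.*

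Chapter 3 derives the cross section for all subextremal spins. Chapter 4 proves the theorem, using inequalities established in the appendix.

# 2. Theory

## 2.1 Scattering Physics

The scattering map sends the impact parameters $(b_x,b_y)$ of an escaping ray to its final direction $(\theta_f,\phi_f)$. The differential cross section is the sum, over all rays leaving in a given direction, of the reciprocal of the absolute Jacobian. The Jacobian vanishes on the *critical set*, whose image is the *caustic*.

Where the Jacobian has a simple zero, the map has rank one and the critical set is a smooth curve. Following Whitney [12], a point of this curve is a *fold* if the image curve has nonzero velocity there. It is a *cusp* if the velocity vanishes and the acceleration does not.

## 2.2 Light Rays in the Kerr Spacetime

Let $y=a\cos\theta$. With dots denoting derivatives in Mino time, a ray of unit energy obeys [2, 4]

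$$\dot r^2=\mathcal R=(r^2+J)^2-K(r^2-2r+a^2),\qquad \dot y^2=\mathcal Y=K(a^2-y^2)-(J-y^2)^2,$$

where $L=b_x\sin\theta_0$, $J=a^2-aL$ and $K=(b_x-a\sin\theta_0)^2+b_y^2$. We introduce elliptic coordinates on the $b$-plane:

$$b_x=B\cos\psi,\qquad b_y=\sqrt{B^2-a^2\sin^2\theta_0}\,\sin\psi,\qquad s=a\sin\theta_0\cos\psi .$$

Then $K=(B-s)^2$ and $aL=Bs$. With $\rho^2=B^2-a^2$ and $\eta^2=a^2-s^2$,

$$\mathcal R=(r^2-\rho^2)(r^2+\eta^2)+2Kr,\qquad \mathcal Y=(\rho^2+y^2)(\eta^2-y^2). \tag{2.1}$$

Put $D=\rho^2+\eta^2$, and measure $r$ in units of $\sqrt D$ and Mino time in units of $1/\sqrt D$. Only two parameters remain:

$$x=\eta^2/D,\qquad \mu=2K/D^{3/2}.$$

The polar motion is $y=\eta\sin u$ with $\dot u=g(u)=\sqrt{1-x\cos^2u}$. Its initial phase satisfies $\eta\sin u_0=y_0$ and $\eta\cos u_0=a\sin\theta_0\sin\psi$. (If $y_0=0$, analyticity across $b_y=0$ is seen by taking $u_0=0$ and $\eta=a\sin\psi$.) The number of polar half-periods completed by the ray is its *winding number*

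$$N=\frac1{\tau_0}\int_{u_0}^{u_f}\frac{du}{g},\qquad \tau_0=\int_0^\pi\frac{du}{g}. \tag{2.2}$$

# 3. Scattering and Capturing of Light

> *"Turning and turning in the widening gyre"* (W. B. Yeats)

## 3.1 Capture Region

From now on $c=1-2x$. The scaled radial equation is $\dot r^2=r^4-cr^2-x(1-x)+\mu r$. The classical reduction of a quartic to a cubic, here $z=c-2(r^2-\dot r)$, gives $\dot z=\mu-2rz$ and

$$\dot z^2=\mu^2-V(z),\qquad V(z)=z(z^2-2cz+1).$$

On a scattered ray $z$ rises from $-\infty$ to the first root of $V=\mu^2$, and then returns to $0$. Let $\tau(x,\mu)$ be the duration of this motion. In flat space $\tau(x,0)=\tau_0$.

With $\Gamma=\sqrt{4c^2-3}$, the local maximum and minimum of $V$ lie at $z_\mp=(2c\mp\Gamma)/3$. Their values are $\mu_c^2$ and $(1-\varepsilon)\mu_c^2$, where

$$\mu_c^2=\tfrac2{27}(2c-\Gamma)^2(c+\Gamma),\qquad \varepsilon=\frac{4\Gamma^3}{27\mu_c^2},\qquad p:=\frac{d\ln\mu_c}{dx}=\frac3{c+\Gamma}.$$

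We write $\nu=\mu/\mu_c$, and use the logarithmic variables

$$\xi=\ln x,\quad h=-\ln\eta,\quad \lambda=-\ln\varepsilon,\quad m=\ln\mu,\quad v=\ln\nu .$$

Subscripts bearing the name of a variable denote derivatives.

Let $\vartheta=s/B$ and $z_*=(1-\vartheta)/(1+\vartheta)$. Substitution shows that

$$V(z_*)=a^2\mu^2,\qquad \mu s=\sqrt{z_*}\,(1-z_*). \tag{3.1}$$

Now follow a hyperbola of constant $\psi$ inward from $B=\infty$, where $x=\nu=0$ and $z_*=1$. As long as $\nu<1$, the first identity forbids $z_*=z_-$. Hence $z_*>z_-$ and $V(z_*)\ge V(z_+)$, so that

$$\varepsilon>1-a^2 . \tag{3.2}$$

Along the hyperbola $d\xi=-2B\,dB/D$, and

$$dv=(\tfrac12-\vartheta-xp)\,d\xi. \tag{3.3}$$

The coefficient is positive because $\frac12-xp=(1-z_-)/(1+z_-)$. Thus $\nu$ increases strictly until it reaches $1$, where the outer turning point becomes a double root. This is the edge of the capture region [3], and the scattered rays are those outside it.

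For $a\le4/5$, equation (3.2) gives the first three of the following bounds, and the second identity in (3.1) gives the last:

$$\Gamma>0.73,\qquad x<0.0301,\qquad \tfrac{27}{4}\mu_c^2<1.104,\qquad \vartheta<0.28 . \tag{3.4}$$

## 3.2 Calculation of the Winding Number

Write $\mathsf F(X)={}_2F_1(\frac16,\frac56;1;X)$. We first show that

$$\tau=\Gamma^{-1/2}\int_1^\infty \mathsf F\!\left(\frac{1-t^2}{\varepsilon}\right)\frac{dt}{t-\nu}. \tag{3.5}$$

The radial equation is $\dot r^2=r(\mu-H(r))$, with $H=-r^3+cr+x(1-x)/r$. The critical points of $H$ satisfy $r^2=(c\pm\Gamma)/6$, so its critical values are real. Its outermost inverse branch $r(H)$ therefore continues without zeros to $\mathbb C\setminus[\mu_c,\infty)$. It follows that

$$\tau=-4\int_0^\infty \frac{d\sqrt r}{dH}(\mu-t)\,\frac{dt}{\sqrt t}$$

is holomorphic in this cut plane. Turning the integration ray away from the real axis shows that $\tau=O(|\mu|^{-1/3})$.

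For $\operatorname{Re}\mu>0$, $\tau$ is a complete period of the cubic oscillator [13], less the part of the return journey that is not travelled:

$$\tau=2\pi\Gamma^{-1/2}\,\mathsf F\!\left(1-\frac{1-\nu^2}{\varepsilon}\right)-\int_{-\infty}^0\frac{dz}{\sqrt{\mu^2-V}}.$$

The last integral has no jump across the cut, while $\operatorname{Im}\mathsf F(1+Y+i0)=\frac12\mathsf F(-Y)$ [14]. Cauchy's formula now gives (3.5).

Next insert Euler's integral

$$\mathsf F(-Y)=\frac1{2\pi}\int_0^1 X^{-1/6}(1-X)^{-5/6}(1+XY)^{-1/6}dX,$$

and set $\ell=X(t^2-1)$ and $Z=\sqrt{1+\ell}/t$. The measure factorizes, and the winding number becomes an expectation value:

$$N=\frac{\tau}{\tau_0}=\mathcal N(\lambda,v):=\mathbb E f,\qquad f=\left(1-\frac{\nu Z}{\sqrt{1+\ell}}\right)^{-1}. \tag{3.6}$$

Here $Z^2$ has the law $\mathrm{Beta}(\frac56,\frac16)$. The variable $\ell>0$ is independent of $Z$, with density proportional to

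$$(\varepsilon+\ell)^{-1/6}\,\ell^{-1/6}(1+\ell)^{-5/6}. \tag{3.7}$$

For $a=0$, expanding $f$ reproduces the familiar series $\tau=\pi+4/b+15\pi/4b^2+\dots$

Define $R=\mathcal N_\lambda$, $\chi=1/\mathcal N_v$ and $w=\varepsilon/(\varepsilon+\ell)$. Since $f$ increases with $w$,

$$0<R=\tfrac16\operatorname{Cov}(w,f)\le\tfrac16(N-1),\qquad \chi^{-1}=\mathbb E[f(f-1)]\ge N-1. \tag{3.8}$$

In particular, $N$ increases strictly from $1$ to $\infty$ along each hyperbola.

## 3.3 Differential Cross Section

The final angles follow from the separated action $W(K,J;y_0,y_f)$ through $W_K=0$ and $\phi_f=aW_J+\text{const}$. Since $db_x\,db_y=dK\,dJ/2\sqrt{\mathcal Y_0}$ and $|W_{Ky_f}|=1/2\sqrt{\mathcal Y_f}$,

$$\frac{d\Omega}{d\sigma}=4\sqrt{\mathcal Y_0\mathcal Y_f}\;\big|W_{KK}W_{JJ}-W_{KJ}^2\big| .$$

In unscaled variables, let $[\cdot]$ denote the radial integral against $\mathcal R^{-3/2}$ plus the polar integral against $\mathcal Y^{-3/2}$, with finite parts taken at turning points. Put $X=r^2+a^2$ in the first integral and $X=a^2-y^2$ in the second, and let $[r]$ be purely radial. Then

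$$W_{KK}=-\tfrac14([X]-2[r]),\qquad W_{KJ}=\tfrac12[X-Bs],\qquad W_{JJ}=-K[1].$$

Let $\Phi(\rho^2,\eta^2,K)$ be the radial Mino time minus the polar one, computed from (2.1) at fixed $y_0,y_f$. Its derivatives are $\frac12[X-s^2]$, $-\frac12[X-B^2]$ and $-[r]$ respectively. Therefore

$$W_{KK}W_{JJ}-W_{KJ}^2=\Big(\Phi_{\rho^2}+\frac{K\Phi_K}{D}\Big)\Big(\Phi_{\eta^2}+\frac{K\Phi_K}{D}\Big)-\Big(\frac{K\Phi_K}{D}\Big)^2 .$$

Solving $\Phi=0$ for $m(\xi,h)$, and using $K\Phi_K=\tau_0/\chi\sqrt D$, turns this determinant into

$$\frac{\tau_0^2}{\chi^2D^3}\left[\Big(\frac12-m_\xi\Big)\Big(\frac12+\frac{1-x}{x}m_\xi-\frac{m_h}{2x}\Big)-1\right]. \tag{3.9}$$

At fixed $y_0,y_f$, equation (2.2) defines a function $N(\xi,h)$, with $\partial_hu=\tan u$ at each endpoint. We set

$$t(u)=\frac{\tan u}{g(u)},\qquad T=-N_h=\frac{t(u_0)-t(u_f)}{\tau_0},$$

$$\Lambda=4(1-x)\lambda_\xi,\quad F=\Lambda R,\quad F_0=4(1-x)N_\xi,\quad E=F-F_0,\quad \delta=\chi E .$$

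Differentiating $\mathcal N=N$ gives

$$v_\xi=-\frac{\delta}{4(1-x)},\qquad m_\xi=xp+v_\xi,\qquad m_h=v_h=-\chi T. \tag{3.10}$$

Substituting into (3.9), with $p=(c-\Gamma)/4x(1-x)$, yields the cross section for every $0<a<1$:

$$\boxed{\;\frac{d\sigma}{d\Omega}=\sum_{\text{rays}}\frac{4\chi\rho^2}{\tau_0^2\,g(u_0)g(u_f)\,|\mathcal J|},\qquad \mathcal J=\cos u_0\cos u_f\,\big[2(1+\Gamma+\delta)T-(2\Gamma+\delta)E\big].\;} \tag{3.11}$$

The cosines cancel the poles of $T$. Thus $\mathcal J$ is analytic in $(\psi,B)$, and the formula extends by continuity to rays with an endpoint at a polar turning point. The critical set is $\mathcal J=0$.

# 4. Caustics of the Scattering Map

> *"At the round earth's imagined corners"* (John Donne)

We assume $a\le4/5$ until section 4.3.

## 4.1 Critical Curves

Let $\|N\|$ be the distance from $N$ to the nearest integer. The function $t(u)$ has period $\pi$ and satisfies $dt/du\ge1/g$, so $|T|\ge\|N\|$. The density $1/g\tau_0$ has unit integral over a period, and its logarithmic $x$-derivative is at most $0.3$ in magnitude. Hence $|F_0|\le0.075\|N\|$, and (3.8) gives

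$$E\ge-0.075\|N\|,\qquad \delta\ge-0.075 .$$

By (3.3), the phase $u_f$ then increases strictly inward along each hyperbola, because

$$\frac{du_f}{g\tau_0}=\frac1\chi\Big(dv+\frac{\delta\,d\xi}{4(1-x)}\Big). \tag{4.1}$$

Suppose that $b_y\ne0$. Then $\mathcal J\ne0$ when $\cos u_f=0$, so the critical points are the solutions of

$$T=T_*:=\frac E2\,\frac{2\Gamma+\delta}{1+\Gamma+\delta}. \tag{4.2}$$

The bounds above exclude $T<0$. They also exclude $T=0$, since $N$ is then an integer and $E=F>0$. At a critical point we thus have $T,E,\delta>0$. For some $n\ge2$, the phase $u_f-n\pi$ lies below $u_0$ on the same branch of the tangent.

Consider the function

$$\Xi=\ln(T_*/T).$$

It depends only on $(\xi,u_0,u_f)$, or on $(\xi,h)$ when $y_0,y_f$ are fixed. The spin does not appear in it. Write

$$\gamma=\Xi_\xi,\qquad \Pi=T_h/T .$$

For $k\ge0$ let $\kappa=k+2$, and let primes denote derivatives along the straight line of direction $(k,1)$ in the $(\xi,h)$-plane. The appendix proves that, at every critical point with $b_y\ne0$,

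$$\gamma\ge0.47,\qquad -\Xi_h\ge\Pi-0.12,\qquad \Xi_{u_f}>0,\qquad \Pi\ge1+0.4E^2, \tag{4.3}$$

$$\Xi''\le2.2\gamma k^2+(1.05+0.9E)\kappa^2+0.12\Pi,\qquad m''\le0.13k\kappa . \tag{4.4}$$

Fix a hyperbola with $b_y\ne0$ and an integer $n\ge2$. As $u_f$ rises to $u_0+n\pi$ from the preceding pole of the tangent, $T_*-T$ passes from $-\infty$ to a positive value. Both $\xi$ and $u_f$ increase while $u_0$ stays fixed. By (4.3), every zero is therefore crossed upward with nonzero slope. There is exactly one such zero, and it is simple.

On $b_y=0$, formula (3.11) reduces to a nonvanishing multiple of $\sin(u_f-u_0)$. The zeros are $N=n$, and these are also simple. Each joins the zeros with the same label $n$, since $T_*$ stays bounded nearby.

The critical set is thus a sequence of analytic graphs $B=B_n(\psi)$, on which $n-1<N\le n$. This proves part 1 of the theorem.

## 4.2 Number of Cusps

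### Rays with $b_y\ne0$

Near such a critical point, $(s,y_f)$ are coordinates on the $b$-plane, and the kernel of the scattering map is the direction of constant $y_f$. The point fails to be a fold precisely when $\Xi$ is stationary along the level curve of $y_f$. We show that any such stationary point is a nondegenerate maximum.

Put $\vartheta=\tanh\zeta$. The definitions of section 2.2 give

$$m=\ln2+h+\tfrac12\xi-2\zeta,\qquad \sinh\zeta=\sqrt x\,s/\eta . \tag{4.5}$$

At $s=0$ we have $dh=0$. Stationarity would force $d\xi=0$ and then $d\zeta=0$, contradicting the second equation. We may therefore use $h$ as the parameter on the level curve, and from here on dots denote $d/dh$. At a stationary point,

$$k:=\dot\xi=-\Xi_h/\gamma>0 .$$

Let $o=\eta^2/s^2=x(1-\vartheta^2)/\vartheta^2$, so that $\dot o=-2o(1+o)$, and let $U=1+k/2+o$. Differentiating (4.5) once gives

$$A:=4\dot\zeta=2+2\chi T+(1-2m_\xi)k=4\vartheta U. \tag{4.6}$$

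From (3.4), (3.10) and (4.2),

$$0.89+\tfrac12\delta\le1-2m_\xi\le1+0.52\delta,\qquad 2\chi T\ge0.84\delta .$$

Consequently $A\ge A_0(1+0.42\delta)$, where $A_0=2+0.89k$. In particular $\vartheta>0$, so the ray is prograde.

Differentiating again, and using $2o(1+o)\ge2U(U-1-k)$, gives

$$(1-2m_\xi-2\vartheta)\,\dot k=2m''+4\vartheta\big[(1-\vartheta^2)U^2-2o(1+o)\big]\le2m''-A(U-2-2k). \tag{4.7}$$

To bound $U$, note from (4.6) that $0.89\kappa\le A\le2\vartheta\kappa+4x/\vartheta$. Hence $\vartheta(0.89-2\vartheta)\le4x/\kappa\le0.0602$. As $\vartheta<0.28$, this forces $\vartheta\le0.084$, and then $2\vartheta\kappa\le0.35$. It follows that

$$U=\frac A{4\vartheta}\ge\frac{A(A-0.35)}{16x}\ge2.07A(A-0.35).$$

We insert this and (4.4) into (4.7). Since $(1+0.42\delta)^3\ge1+0.52\delta$,

$$\begin{aligned}-\dot k&\ge A_0\big[2.07A_0(A_0-0.35)-2-2k\big]-0.26k\kappa\\&\ge1.45k^3+7.2k^2+13.2k+9.6\\&\ge2.2k^2+(1.3k+1)\kappa^2 .\end{aligned}$$

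The last step holds because the difference is $k(0.15k^2-1.2k+4)+5.6>0$.

Finally $\ddot\Xi=\Xi''+\gamma\dot k$ and $\gamma k\ge\Pi-0.12$. Therefore

$$\frac{\ddot\Xi}{\kappa^2}\le0.736+0.9E-1.27\Pi\le-0.534+0.9E-0.508E^2<0 . \tag{4.8}$$

On either open half of $C_n$, the derivative $\Xi_{y_f}$ at fixed $s$ has constant sign. By (4.8), all stationary points of $y_f$ on that arc are nondegenerate and of the same type, so there is at most one. There is at least one, since $y_f=(-1)^ny_0$ at both ends. The acceleration of $y_f$ is nonzero there, so the point is a cusp.

### Rays with $b_y=0$

At these two points $\theta_f$ varies along $C_n$ to exactly third order. To see this when $y_0>0$, write $u_0=\pi/2+\epsilon$ and $u_f=n\pi+\pi/2+\tilde\epsilon$. Equation (4.2) gives $\tilde\epsilon=\epsilon-\tau_0T_*\epsilon^2+O(\epsilon^3)$, with $T_*>0$. Hence

$$(-1)^ny_f-y_0=\eta\,\tau_0T_*\,\epsilon^3+O(\epsilon^4).$$

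When $y_0=0$, take $\epsilon=\sin\psi$. Then $T_*$ is asymptotic to a positive multiple of $\epsilon^2$, and $y_f=a\epsilon\sin u_f$ is again of exact order $\epsilon^3$.

In both cases $N=n+O(\epsilon^2)$, so $K$ and $L$ are stationary along $C_n$. The change in azimuth over a whole number of half-periods depends only on $K$ and $L$. Thus $\phi_f$ is stationary too, and the kernel of the map is $\partial/\partial b_y$.

Extend this kernel to a smooth kernel field $\mathsf X$ along $C_n$. The form $p_\theta\,d\theta_f+L\,d\phi_f$ is closed, being the differential of the action. Therefore

$$(\mathsf Xp_\theta)\frac{d\theta_f}{d\epsilon}+(\mathsf XL)\frac{d\phi_f}{d\epsilon}=0 .$$

At $\epsilon=0$ we have $\mathsf Xp_\theta=\pm1$ and $\mathsf XL=0$. The first term has exact order $\epsilon^2$, so $d\phi_f/d\epsilon$ can vanish only to first order. Both points are cusps. This completes parts 2 and 3 for $a\le4/5$.

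## 4.3 Nearly Polar Orbits

Now let $4/5<a<1$ and let $\theta_0$ be small. Since $\mu_c^2\le3^{-3/2}$, equation (3.1) gives $z_*=1+O(\theta_0)$ and $4x\le3^{-3/2}+O(\theta_0)$. Hence $\Gamma>1/2$, and the coefficient in (3.3) exceeds $1/3$. The reduction to (4.2) and the argument at $b_y=0$ are unchanged.

The identities of the appendix remain valid. Estimating them without attention to signs gives absolute constants $C$ such that, at critical points, $E,T\le CN$, $\chi\le Ce^{-N/C}$ and $Q\le C$. Here $Q=\chi^2\mathcal N_{vv}$. They also give

$$|\Xi_\xi|+|\Xi_h+\Pi|\le C,$$

and, in any direction $(\xi',h')$,

$$\Xi''\le C(1+E)(\xi'^2+h'^2)+C\Pi h'^2,\qquad |m''|\le C(\xi'^2+\Pi h'^2).$$

By (4.1) and (A.9), the slope of $\Xi$ along a hyperbola is at least

$$-C+\frac1{C\chi T}\Big(g\frac{dt}{du}(u_f)-0.04-\omega QT\Big)$$

whenever the bracket is positive, where $0<\omega\le C\delta$. If $T$ exceeds a sufficiently large constant, then $\chi T$ and $\omega QT$ are small and the slope is positive. Otherwise $|t(u_f)|\ge\cot\theta_0-C$ is large, and the slope is again positive. Part 1 follows as before.

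On a level curve of $y_f$ we have $h_s=O(\theta_0)$ and $h_{ss}\ge1$. Differentiating (4.5) gives $|\xi_s|\le C$ and $|\xi_{ss}|\le C(1+\Pi\theta_0^2)$. Therefore

$$\frac{d^2\Xi}{ds^2}\le-\Pi(1-C\theta_0^2)+C(1+E).$$

Equation (A.3) shows that $\Pi\ge C^{-1}\max(E^2,\cot^2\theta_0)$. The right side is thus negative for all $\theta_0$ below an absolute constant $\theta_*$. This replaces (4.8), and (4.6) again shows that the two cusp rays off the $b_x$-axis are prograde. The theorem is proved.

# 5. Conclusion

The closed curves seen in the Monte Carlo cross sections of [8] can be described exactly for light. Up to four fifths of the maximal spin, each glory opens into a single caustic with four cusps, whatever the order or the angle of approach. No additional critical curves, swallowtails or umbilic points occur. As a check, for small spin, equatorial incidence and large $n$, equation (3.8) gives $R\sim5n/36$. Equation (4.2) then gives a caustic of half-height $5\pi na^2/18$ at order $a^2$, in agreement with [6].

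The result falls short of the full statement suggested by numerical work. Spins above $4/5$ are covered only for nearly polar beams, the angle $\theta_*$ has not been evaluated, and massive particles have not been treated. The remaining case for light lies in the region of small $\Gamma$, where (3.11) is still exact but the estimates used here are too weak.

# Appendix. Estimates

This appendix proves (4.3) and (4.4) under the bounds (3.4).

## A.1 Explicit Functions

Direct differentiation gives

$$\Gamma_\xi=-\frac{8cx}{\Gamma},\qquad \lambda_\xi=\frac{24cx}{\Gamma^2}+2xp,\qquad (\ln\Lambda)_\xi=\frac c{1-x}-\frac{10}3xp+\frac23\lambda_\xi . \tag{A.1}$$

Thus $\Gamma_{\xi\xi}\le0$ and $(\ln\Lambda)_{\xi\xi}\le\frac23\lambda_{\xi\xi}$. Evaluating monotone terms at $\Gamma=0.73$ gives

$$\lambda_\xi\le1.39,\quad 1\le\frac{\lambda_{\xi\xi}}{\lambda_\xi}\le1.8,\quad \Lambda\le5.37,\quad xp\le0.0541,\quad (xp)_\xi\le0.07,$$

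$$\frac{|\Gamma_\xi|}{\Gamma(1+\Gamma)}\le0.246,\qquad \frac{\Gamma_\xi^2}{(1-\Gamma)(1+3\Gamma)}\le0.12,\qquad \pi\le\tau_0\le3.166 .$$

## A.2 Polar Integrals

At a critical point, $T=\int e^\varphi dy$ over the interval between $y_0$ and $(-1)^ny_f$. With $q=\sin^2u=y^2e^{2h}$, the integrand is

$$e^\varphi=\frac{e^h(1-x+xq^2)}{\tau_0(1-q)^{3/2}(1-x+xq)^{3/2}}.$$

Its logarithmic derivatives are

$$\varphi_x=\frac{3(1-q)}{2(1-x+xq)}-\frac{1-q^2}{1-x+xq^2}-(\ln\tau_0)_x,$$

$$\varphi_h=1+\frac{4xq^2}{1-x+xq^2}+3(1-2x+2xq)\,t(u)^2 .$$

On our range the first three $x$-derivatives of $\ln\tau_0$ lie in $[0.25,0.26]$, $[0,0.25]$ and $[0,0.5]$. For $0\le q\le1$ it follows that

$$|\varphi_x|\le0.4,\quad |\varphi_{xx}|,|\varphi_{xh}|\le1.4,\quad |\varphi_{xxx}|\le4,\quad \varphi_{hh}\ge0 .$$

Also $N=n-\int_{-\infty}^hT\,dh$ and $T_h\ge T$. Hence

$$n-N\le T,\qquad |T_{xh}|\le(1.4+0.4\Pi)T,\qquad |\partial_x^iT|,\ |\partial_x^iN|\le c_iT, \tag{A.2}$$

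with $(c_1,c_2,c_3)=(0.4,\,2,\,6)$. Since $(\ln T)''$ is the mean of $\varphi''$ plus a variance, $(\ln T)''\ge-0.03\kappa^2$.

The measure $e^\varphi dy$ is uniform in $t(u)$, on an interval of length $\tau_0T$ ending at $t(u_0)$. Averaging $\varphi_h$ therefore gives

$$\Pi\ge1+\tfrac14(1-2x)\max\big(\tau_0^2T^2,\;3t(u_0)^2\big). \tag{A.3}$$

By (4.2), $0.42E\le T\le E/2$. This proves $\Pi\ge1+0.4E^2$. With (A.2) it also gives

$$|F_0|\le0.024E,\quad |F_{0\xi}|,|F_{0h}|\le0.027E,\quad |F_0''|\le(0.04\kappa^2+0.024\Pi)E, \tag{A.4}$$

and $|N''+\Pi T|\le0.014Tk\kappa$.

## A.3 Radial Integrals

Put $w_\varepsilon=\varepsilon+(1-\varepsilon)w$, so that $1+\ell=w_\varepsilon/w$. The law of $w$ is

$$dP\propto w^{-5/6}(1-w)^{-1/6}\,w_\varepsilon^{-5/6}\,dw .$$

We repeatedly use Chebyshev's inequality in the following form: multiplying a density by a decreasing function lowers the mean of every increasing function. Comparison with $\mathrm{Beta}(\frac16,\frac56)$ gives $\mathbb Ew\le1/6$ and $\mathbb Ew^2\le7/72$.

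At fixed $\ell$ we have $w_\lambda=-w(1-w)$. The first three $\lambda$-derivatives of the weight (3.7) multiply it by

$$P_1=\frac w6,\qquad P_2=\frac{7w^2-6w}{36},\qquad P_3=\frac{91w^3-126w^2+36w}{216}.$$

**Mixed derivatives.** Let $\mathbb E_i$ be the expectation weighted by $\partial_v^if$, which increases with $w$. Then

$$\alpha_i:=\partial_\lambda\ln\partial_v^i\mathcal N=\tfrac16(\mathbb E_iw-\mathbb Ew)\in[0,\tfrac16],\qquad i=1,2 .$$

For each of these expectations, the $\lambda$-derivative of the mean of $w$ is one sixth of its variance minus the mean of $w(1-w)$. Hence

$$\partial_\lambda\alpha_1\ge-\tfrac16\left(\tfrac14+\tfrac7{432}\right)>-0.045 .$$

**Pure derivatives.** Let $\bar f(w)$ be the mean of $f$ over $Z$, and define

$$\varpi(w)=\int_w^1(\bar f-N)\,dP=\int_0^w(N-\bar f)\,dP\ge0 .$$

Let $\langle\cdot\rangle$ denote the mean with density proportional to $\varpi$. Integration by parts gives

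$$\mathbb E[P_i(f-N)]=R\,e_i,\qquad e_i=6\langle dP_i/dw\rangle .$$

The function $(N-\bar f)w_\varepsilon^{-5/6}$ decreases while it is positive, and then stays negative. Hence the ratio of $\varpi$ to $\int_0^ww^{-5/6}(1-w)^{-1/6}dw$ decreases. This gives

$$\langle w\rangle\le\tfrac{13}{24},\qquad \langle w^2\rangle\le\tfrac{241}{351}\langle w\rangle .$$

In the other direction, $(\bar f-N)\sqrt{1+\ell}$ increases with $w$, as the geometric series for $f$ shows. So does $w^{8/9}w_\varepsilon^{-4/3}$, because $\varepsilon>1/3$. Hence the ratio of $\varpi$ to $\int_w^1w^{-11/9}(1-w)^{-1/6}dw$ increases, and $\langle w\rangle\ge7/29$.

Now let $\beta=R_\lambda/R$ and $\bar P_i=\mathbb EP_i$. Leibniz's rule gives

$$\beta=e_2-2\bar P_1,\qquad \beta_\lambda=e_3-e_2^2+\bar P_1e_2+2\bar P_1^2-3\bar P_2 .$$

Here $e_2=\frac73\langle w\rangle-1$ and $-\bar P_2\le\bar P_1\le\frac1{36}$. Also

$$e_3-e_2^2=\tfrac{91}{12}\langle w^2\rangle-\tfrac73\langle w\rangle-\tfrac{49}9\langle w\rangle^2\le0.38 .$$

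It follows that

$$-0.5\le\beta\le0.27,\qquad \beta_\lambda\le0.48 . \tag{A.5}$$

## A.4 Magnitudes at a Critical Point

Equations (3.8) and (A.4) give $E\le0.92(N-1)$. Since $2-N\le T\le E/2$, we obtain $N-1\ge1/1.46$.

By Euler's integral and (3.4), the density multiplying $dt/(t-\nu)$ in (3.5) lies between $0.983\,t^{-1/3}$ and $\Gamma^{-1/2}$. The upper bound gives

$$1-\nu\le e^{-2.68(N-1)}\le0.16,\qquad \tau_{vv}\le\frac{\Gamma^{-1/2}\nu}{(1-\nu)^2}.$$

For the lower bound, apply Jensen's inequality with the probability density $(1-\nu)/(t-\nu)^2$. The mean of $\ln t$ is $\frac{1-\nu}{\nu}\ln\frac1{1-\nu}\le0.3491$. Thus $\tau_v\ge0.875\,\nu/(1-\nu)$, and

$$Q:=\chi^2\mathcal N_{vv}\le5.8,\qquad \chi\le\frac{3.62}{e^{2.68(N-1)}-1}.$$

The resulting bounds on $\chi E$ and $\chi E^2$ decrease with $N$. They give $\delta\le0.44$ and $\delta E\le0.28$. Define

$$\Psi=\ln\frac{2\Gamma+\delta}{1+\Gamma+\delta},\qquad \omega=\delta\Psi_\delta=\frac{(1-\Gamma)\delta}{(2\Gamma+\delta)(1+\Gamma+\delta)}.$$

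Then

$$\omega\le0.03,\qquad \omega E\le0.03,\qquad 0<\Psi_\Gamma\le\frac1{\Gamma(1+\Gamma)}. \tag{A.6}$$

## A.5 First Derivatives

We have $\Xi=\ln E+\Psi-\ln2T$. Put

$$S=-\frac{v'}\chi=\frac{Ek}{4(1-x)}+T .$$

The preceding bounds give

$$S\le0.258E\kappa,\qquad QS\le1.5E\kappa,\qquad 0.97\lambda'\le S/R\le1.425\kappa,\qquad \alpha_1T/R\le0.46 .$$

The chain rule gives

$$(\ln R)'=\beta\lambda'-\alpha_1S/R,\qquad (\ln\chi)'=-\alpha_1\lambda'+QS. \tag{A.7}$$

Let $j=(\frac23+\beta-\alpha_1)\lambda_\xi$, which lies in $[0,1.31]$ by (A.5). Equations (A.1) and (A.7) show that

$$0.78\le(\ln F)_\xi-j\le1.01,\qquad -0.46\le(\ln F)_h\le0 .$$

With (A.4) this becomes

$$0.73+0.97j\le(\ln E)_\xi\le2.41,\qquad -0.5\le(\ln E)_h\le0.027 .$$

In particular $\delta_\xi>0$ and $|(\ln\delta)'|\le(2.41+1.5E)\kappa$. Using (A.6),

$$\gamma\ge0.47+0.97j,\qquad -\Xi_h=\Pi-(1+\omega)(\ln E)_h-\omega QT\ge\Pi-0.12 . \tag{A.8}$$

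Next increase $u_f$ at fixed $\xi$ and $u_0$, so that $dN=du_f/g\tau_0$. Then $dR=\alpha_1dN\ge0$, $|dF_0|\le0.075\,dN$ and $d\ln\chi=-Q\,dN$. Therefore

$$\Xi_{u_f}\ge\frac1{g\tau_0T}\Big(g\frac{dt}{du}(u_f)-0.04-\omega QT\Big). \tag{A.9}$$

This is positive because $\omega QT\le0.087$, which completes (4.3).

## A.6 Second Derivatives

Differentiating $\mathcal N=N$ twice gives

$$v''/\chi=N''-R\lambda''-\beta R\lambda'^2+2\alpha_1\lambda'S-QS^2 .$$

Since $\lambda''+\beta\lambda'^2\ge0$,

$$-0.59E\kappa^2-\tfrac12\Pi E-QS^2\le v''/\chi\le0.127Ek\kappa .$$

The upper bound, with $\delta\le0.44$ and $(xp)_\xi\le0.07$, proves $m''\le0.13k\kappa$.

Eliminating $v''$ from the second derivative of $\ln R$ gives

$$\begin{aligned}(\ln R)''={}&(\beta-\alpha_1)\lambda''+\beta_\lambda\lambda'^2+\alpha_1\beta\lambda'\Big(\frac{2S}R-\lambda'\Big)-2(\partial_\lambda\alpha_1)\frac{\lambda'S}R\\&+(\alpha_2-\alpha_1)\frac{QS^2}R+\frac{\alpha_1N''}R-\frac{\alpha_1^2S^2}{R^2}.\end{aligned}$$

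Adding $(\ln\Lambda)''\le\frac23\lambda''$ and using (A.8),

$$(\ln F)''\le(1.8j+0.93)k^2+(0.37+0.36E)\kappa^2\le2\gamma k^2+(0.37+0.36E)\kappa^2 .$$

The passage from $F$ to $E=F-F_0$ uses the identity

$$(\ln E)''=\frac FE\big[(\ln F)''+(\ln F)'^2\big]-\frac{F_0''}E-\Big(\frac FE(\ln F)'-\frac{F_0'}E\Big)^2 .$$

With (A.4) and $|(\ln F)'|\le2.32\kappa$, it yields

$$(\ln E)''\le2.05\gamma k^2+(0.68+0.37E)\kappa^2+0.024\Pi . \tag{A.10}$$

The function $\mathcal N_v$ is a power series in $e^v$ with positive coefficients, so it is log-convex in $v$. Discarding this favourable term and $-\alpha_1\lambda''$ leaves

$$(\ln\chi)''\le0.045\lambda'^2+\tfrac13Q\lambda'S-Qv''/\chi\le(0.09+4.2E+2.25E^2)\kappa^2+2.9\Pi E .$$

Hence

$$\delta''/\delta\le(\ln E)''+(5.9+11.5E+4.5E^2)\kappa^2+2.9\Pi E . \tag{A.11}$$

Finally,

$$\Psi''=\Psi_\Gamma\Gamma''+\omega\frac{\delta''}\delta+\Big(\frac{\Gamma'+\delta'}{1+\Gamma+\delta}\Big)^2-\Big(\frac{2\Gamma'+\delta'}{2\Gamma+\delta}\Big)^2 .$$

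The first term is not positive. Maximizing over $\delta'$ bounds the last two together by $\Gamma'^2/[(1-\Gamma)(1+3\Gamma)]\le0.12k^2$. Combining this with (A.6), (A.10), (A.11) and the bound on $(\ln T)''$ gives

$$\Xi''\le2.12\gamma k^2+(1.03+0.87E)\kappa^2+0.112\Pi ,$$

which implies (4.4).
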